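\documentclass[a4paper, reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb, tikz-cd, enumerate}
\usepackage[hidelinks]{hyperref}
\usepackage[top=30mm, bottom=30mm, left=25mm, right=25mm]{geometry}

\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\bun}{\mathrm{Bun}}
\newcommand{\tbun}{\widetilde{\bun}}
\newcommand{\KM}{\mathrm{KM}}
\newcommand{\pic}{\mathrm{Pic}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\git}{{/\mkern-6mu/}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\newtheorem{construction}[thm]{Construction}
\numberwithin{equation}{subsection}

\title[Subregular elliptic Springer fibres]{A short computation of subregular elliptic Springer fibres}
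\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The elliptic Grothendieck-Springer resolution is a simultaneous log resolution for the stack of principal $G$-bundles on an elliptic curve, where $G$ is simple and simply connected. For $G \neq SL_2$, D.~Davis determined the three components of the unstable fibres of its pullback to a subregular slice. We give a shorter proof of his theorem, in all types and all characteristics, including the centres of all the blowups that it involves. The proof rests on one bound for the degrees of parabolic reductions. This bound allows two of the components to be built one simple root at a time, as spaces of lines in the global sections of vector bundles on the curve. The third component is then recognised from its intersection numbers.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A theorem of E.~Brieskorn \cite{Bri}, developed by P.~Slodowy \cite{Slo}, locates the du Val singularities inside simple Lie algebras. A transversal slice at a subregular nilpotent element cuts the nilpotent cone in a surface with such a singularity, and the Grothendieck-Springer resolution restricts to a simultaneous resolution of a deformation of this surface. The type of the singularity can be read off from the exceptional fibre.

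In the elliptic form of the theory, the Lie algebra gives way to the stack $\bun_G$ of principal bundles on an elliptic curve $E$. Here $G$ is a simply connected simple group of rank $l$ over an algebraically closed field $k$ of any characteristic. In \cite{D19}, D.~Davis constructed a simultaneous log resolution
\begin{equation} \label{eq:gs}
\begin{tikzcd}
\tbun_G \ar[r, "\psi"] \ar[d, "\tilde{\chi}"'] & \bun_G \ar[d, "\chi"] \\
\Theta_Y^{-1}/\mb{G}_m \ar[r] & (\widehat{Y}\git W)/\mb{G}_m.
\end{tikzcd}
\end{equation}
The stack $\tbun_G$ compactifies the degree $0$ Borel reductions by means of stable maps. The abelian variety $Y$ parametrises degree $0$ bundles under a maximal torus, $W$ is the Weyl group, and the cone $\widehat{Y}$ is the contraction of an anti-ample line bundle $\Theta_Y^{-1}$ along its zero section $0_{\Theta_Y^{-1}}$.

An unstable $G$-bundle is \emph{subregular} if its automorphism group has dimension $l + 4$. S.~Helmke and P.~Slodowy classified these bundles in \cite{HS01}, and announced the associated singularities for simply laced groups in \cite{HS04}. Each subregular bundle lies on a slice $Z$, obtained from the parabolic construction of R.~Friedman and J.~Morgan \cite{FM}. We write $\tilde{Z}$ for the pullback of $\tbun_G$ to $Z$, and $\tilde{\chi}_Z$ for the pullback of $\tilde{\chi}$. I.~Grojnowski and N.~Shepherd-Barron \cite{GS} studied $\tilde{Z}$ in type $E$, where they found del Pezzo surfaces in a birational model of it. Davis \cite{D20} then constructed the slices in every type and proved the theorem below, from which he deduced the singularities of the unstable locus and their deformations.

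Our aim is to give a simpler proof of this theorem. In the statement, $D_\lambda(Z) \subseteq \tilde{Z}$ is the closure of the locus of stable maps with one rational component, of degree $\lambda$. The type, the simple roots $\alpha_i, \alpha_j$, the integer $d$ and the sections $\theta_r, \theta_r' \colon Y \to Y \times \pic^0(E)$ are specified in \S\ref{subsection:classes}, and the slice in \S\ref{subsection:slices}.

\begin{thm}[{\cite[Theorem 1.0.3]{D20}}] \label{thm:main}
Let $G \neq SL_2$, and let $Z$ be the slice through a subregular unstable $G$-bundle.
\begin{enumerate}[(1)]
\item \label{itm:main1} We have
\[ \tilde{\chi}_Z^{-1}(0_{\Theta_Y^{-1}}) = dD_{\alpha_i^\vee}(Z) + D_{\alpha_j^\vee}(Z) + D_{\alpha_i^\vee + \alpha_j^\vee}(Z). \]
This divisor has normal crossings, and its three components are smooth over $Y$.
\item \label{itm:main2} There is a line bundle $D_1$ over $Y \times \pic^0(E)$ from which $D_{\alpha_j^\vee}(Z)$ is obtained by blowing up $\theta_1, \theta_2, \ldots$ in turn, each taken on the proper transform of the zero section.
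\item \label{itm:main3} The fibres of $D_{\alpha_i^\vee + \alpha_j^\vee}(Z) \to Y$ are Hirzebruch surfaces $\mb{F}_{d - 1}$.
\item \label{itm:main4} There is a smooth family of surfaces $D_1' \to Y$, containing $Y \times \pic^0(E)$ as a closed substack, from which $D_{\alpha_i^\vee}(Z)$ is obtained by blowing up $\theta_1', \theta_2', \ldots$ in the same way. The fibre of $D_1'$ over $y \in Y$ is
\begin{itemize}
\item in type $A$, a line bundle over $\pic^0(E) \cong E$;
\item in type $B$, $\mb{P}_{\mb{P}(1, 2)}(\mc{O} \oplus \mc{O}(1))$ if $\varpi_l(y) \neq 0$, and $\mb{P}_{\mb{P}(1, 2)}(\mc{O} \oplus \mc{O}(3))$ if $\varpi_l(y) = 0$;
\item in types $C$ and $D$, $\mb{F}_0$ if $\varpi_l(y) \neq 0$, and $\mb{F}_2$ if $\varpi_l(y) = 0$;
\item in type $F$, $\mb{F}_0$ if $\alpha_1(y) \neq 0$, and $\mb{F}_2$ if $\alpha_1(y) = 0$;
\item in types $E$ and $G$, the plane $\mb{P}^2$.
\end{itemize}
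\end{enumerate}
\end{thm}

Our starting point is that, for a bundle in $Z$, every Borel reduction has degree at least $-\alpha_i^\vee - \alpha_j^\vee$, and similarly for the other parabolic subgroups. This is seen by rounding the Harder-Narasimhan slope. It follows that refining a parabolic reduction by one simple root amounts to choosing a line in $H^0(E, \mc{A})$, for a certain vector bundle $\mc{A}$. If $H^1(E, \mc{A})$ always vanishes, then these choices form a projective bundle. In the remaining cases $\mc{A}$ has degree $1$, its $H^1$ jumps along a section over $Y$, and the choices form the blowup of that section.

\begin{rmk}
The proof in \cite{D20} finds the blowups by dividing spaces of reductions into Bruhat cells, comparing these with cells for $GL_n$, and applying a criterion for a morphism to be a blowup. All of this is replaced by \S\ref{subsection:refining}. We also do without the root data of the Levi subgroups, the theory of regular unstable bundles, the connectedness theorem used to list the components, and the Bott-Samelson calculation for part \eqref{itm:main3}. No lemma or proposition of \cite{D20} is assumed.

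Several ideas of that paper are retained. These are the construction of the slices, the use of partial flag bundles and of the universal curve to define the contractions, and the calculation of direct images in \S\ref{subsection:di}. Smaller debts are recorded where they occur. Bounding degrees by means of Weyl modules is a standard technique (see, e.g., \cite{Sch}), as is the relation between blowups and projectivised two-term complexes (see, e.g., \cite{Jia}).
\end{rmk}

\subsection{Plan of the paper}

In \S\ref{section:slices}, we recall the slices and bound the degrees of the reductions of their bundles. Theorem \ref{thm:main} is proved in \S\ref{section:resolution}. Its four parts are treated in \S\ref{subsection:decomposition}, \S\ref{subsection:dj}, \S\ref{subsection:dij} and \S\ref{subsection:di}, and the blowups for parts \eqref{itm:main2} and \eqref{itm:main4} are constructed together in \S\ref{subsection:refining}.

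\subsection{Notation and conventions}

We follow \cite{D20} where possible. Points are geometric points, $O_E$ is the origin of $E$, and $\pi$ denotes any projection along $E$. Projective spaces parametrise lines.

Fix a maximal torus and a Borel subgroup $T \subseteq B \subseteq G$, and take the roots of $B$ to be negative. The simple roots are $\Delta = \{\alpha_1, \ldots, \alpha_l\}$, and $2\rho$ is the sum of the positive roots. The fundamental weight attached to $\beta = \alpha_r$ is written $\varpi_\beta$ or $\varpi_r$, and similarly for fundamental coweights. For $I \subseteq \Delta$, we let $P_I \supseteq B$ be the parabolic subgroup whose Levi factor has simple roots $I$, and $W_I$ the Weyl group of that factor. A character $\varpi$ gives a line bundle $\mc{L}_\varpi$ on $G/B$, which is nef when $\varpi$ is dominant.

If $\sigma$ is a principal bundle or a reduction of one, then $V_\sigma$ denotes the vector bundle associated to a representation $V$, and $\varpi(\sigma) \in \pic(E)$ the class associated to a character $\varpi$. We say that $\sigma$ has degree $\lambda \in \mb{X}_*(T)$ if $\deg \varpi(\sigma) = \langle \varpi, \lambda \rangle$ for all characters $\varpi$ of its structure group. The coarse moduli space of $T$-bundles of degree $\lambda$ is written $Y^\lambda$. A point $x \in E$ gives a point $\lambda(x) = \lambda(\mc{O}(x)) \in Y^\lambda$.

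The subscript $rig$ indicates that automorphism groups have been divided by the centre $Z(G)$. A morphism from a scheme $U$ to $\bun_{G, rig}$ need only come from a $G$-bundle \'etale locally on $U$. Flag bundles and the classes $\varpi(\sigma)$ are still defined globally. The vector bundles that we use are defined locally on $U$ and up to tensoring with a line bundle on $U$, which is enough for all our constructions.

\section{Subregular slices} \label{section:slices}

This section contains everything that we need to know about $Z$. We fix the combinatorial data in \S\ref{subsection:classes} and recall the slices in \S\ref{subsection:slices}. The degree bound is proved in \S\ref{subsection:degrees}.

\subsection{Harder-Narasimhan classes} \label{subsection:classes}

The slice through a subregular bundle is built from its Harder-Narasimhan parabolic $P = P_{\Delta \setminus t}$, with Levi factor $L$, and its slope $\mu \in \mb{X}_*(Z(L)^\circ)_{\mb{Q}}$. Up to diagram automorphisms, the possibilities correspond to the rows of Table \ref{tab:types}, and the \emph{type} in Theorem \ref{thm:main} is by definition the name of the row (\cite[Theorems 5.1 and 5.12]{HS01}, \cite[\S 2.1]{D20}). We prove the theorem for each row.

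We number the simple roots as in Bourbaki, except that in type $E$ the nodes $1, 2, 3, 5, \ldots, l$ form a chain and $4$ is joined to $3$. The groups of types $E_5$ and $F_3$ are $D_5$ and $B_3$. Each row names two adjacent simple roots, with $\langle \alpha_i, \alpha_j^\vee \rangle = -1$ and $\langle \alpha_j, \alpha_i^\vee \rangle = -d$. We have $t = \{\alpha_i, \alpha_j\}$ in type $A$, and $t = \{\alpha_i\}$ otherwise. The slope is determined by $\langle \varpi_\beta, \mu \rangle = -1$ for $\beta \in t$, and it satisfies $\langle \beta, \mu \rangle < 0$ for $\beta \in t$. We put
\[ \kappa = \alpha_i^\vee + \alpha_j^\vee. \]
Both $\alpha_j^\vee$ and $\kappa$ are short coroots.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{l|c|c|c|c|c|c|c}
Type & $(i, j)$ & $d$ & $c_1$ & $m_r$ on $c_1$ & $J_i$ & $\delta$ & $(\mathrm{rk}\,\mc{V}, \deg \mc{V})$ \\ \hline
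$A_l$, $l \geq 2$ & $(i, i + 1)$ & $1$ & $i + 1, \ldots, l$ & $\frac{l + 1 - r}{l - i}$ & $l, \ldots, i + 1$ & & \\
$B_l$, $l \geq 3$ & $(l - 2, l - 1)$ & $1$ & $l - 1, l$ & $1, \frac{1}{2}$ & $l - 1$ & $\alpha_l$ & $(4, 2)$ \\
$C_l$, $l \geq 2$ & $(l - 1, l)$ & $2$ & $l$ & $1$ & $\emptyset$ & $\alpha_l$ & $(2, 2)$ \\
$D_l$, $l \geq 4$ & $(l - 3, l - 2)$ & $1$ & $l - 2, l - 1, l$ & $1, \frac{1}{2}, \frac{1}{2}$ & $l - 1, l - 2$ & $\alpha_l$ & $(4, 2)$ \\
$E_5, \ldots, E_8$ & $(5, 3)$ & $1$ & $1, 2, 3, 4$ & $\frac{2}{5}, \frac{4}{5}, \frac{6}{5}, \frac{3}{5}$ & $1, 2, 3$ & $\alpha_4$ & $(5, 3)$ \\
$F_3, F_4$ & $(3, 2)$ & $2$ & $1, 2$ & $\frac{2}{3}, \frac{4}{3}$ & $\emptyset$ & $\alpha_1$ & $(3, 2)$ \\
$G_2$ & $(1, 2)$ & $3$ & $2$ & $\frac{3}{2}$ & $\emptyset$ & $\alpha_2$ & $(2, 3)$
\end{tabular}
\vspace{1ex}
\caption{The subregular classes}
\label{tab:types}
\end{table}

Cutting the Dynkin diagram between $\alpha_i$ and $\alpha_j$ leaves two pieces, $c_0 \ni \alpha_i$ and $c_1 \ni \alpha_j$. The piece $c_0$ has type $A_{n_0}$ for some $n_0$, with $\alpha_i$ at one end. Write $-\mu = \sum_r m_r\alpha_r^\vee$. The equations $\langle \beta, \mu \rangle = 0$ for $\beta \notin t$ give the coefficients $\frac{1}{n_0}, \frac{2}{n_0}, \ldots, 1$ along $c_0$, and those in the table on $c_1$. Hence
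\begin{equation} \label{eq:floor}
\sum_r \lfloor m_r \rfloor \alpha_r^\vee = \kappa \qquad \text{and} \qquad -\langle 2\rho, \mu \rangle = 2\sum_r m_r = \begin{cases} l + 2, & \text{in types } A, B, C, D, \\ l + 3, & \text{in types } E, F, G. \end{cases}
\end{equation}

\begin{notation} \label{notation:chains}
For $\{a, b\} = \{i, j\}$, we define a sequence $J_a = (\beta_1, \ldots, \beta_n)$ of simple roots. The sequence $J_j$ is $c_0$, ordered so as to end at $\alpha_i$, and $J_i$ is given in the table. If $J_a$ is nonempty, then it is a chain of type $A_n$ with $\beta_n = \alpha_b$ and $\langle \beta_n, \alpha_a^\vee \rangle = -1$, and no other $\beta_r$ is adjacent to $\alpha_a$. The sections in Theorem \ref{thm:main} are
\[ \theta_r(y) = (y, -(\beta_r + \cdots + \beta_n)(y)) \;\; \text{for } a = j, \qquad \theta_r'(y) = (y, (\beta_r + \cdots + \beta_n)(y)) \;\; \text{for } a = i, \]
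where $1 \leq r \leq n + 1$. The last section in each list is thus $y \mapsto (y, 0)$. Expanding the roots in fundamental weights shows that these are the sections of \cite[Propositions 3.4.1 and 3.6.1]{D20}.
\end{notation}

\begin{notation} \label{notation:linear}
For $\beta \in I \subseteq \Delta$, let $V(I, \beta)$ be the representation $H^0(P_I/B, \mc{L}_{\varpi_\beta})^\vee$ of $P_I$. We call the pair $(I, \beta)$ \emph{linear} in the following two cases, in both of which $P_I/P_{I \setminus \{\beta\}} = \mb{P}(V(I, \beta))$.
\begin{enumerate}[(a)]
\item The root $\beta = \gamma_1$ is an end of a component $(\gamma_1, \ldots, \gamma_s)$ of $I$ of type $A_s$. Then $V(I, \beta)$ is a standard representation, with weights $-\varpi_\beta + \gamma_1 + \cdots + \gamma_r$ for $0 \leq r \leq s$.
\item The root $\beta$ is the short root in a component $\{\beta, \gamma\}$ of $I$ of type $B_2$. Then $V(I, \beta)$ is the standard representation of $Sp_4$, with weights $-\varpi_\beta + \{0, \beta, \beta + \gamma, 2\beta + \gamma\}$.
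\end{enumerate}
Outside type $A$, we take the root $\delta$ from the table and write $\mc{V}$ for the vector bundle associated to $V(\Delta \setminus t, \delta)$ and an $L$-bundle of slope $\mu$. Its degree, listed in the table, is found by pairing the weights with $-\alpha_i^\vee$.
\end{notation}

\subsection{Construction of the slices} \label{subsection:slices}

We now recall the slices of \cite[\S 2]{D20} and, to be self-contained, check the properties that will be used. We need three standard facts about bundles on $E$. Let $M$ be a Levi subgroup of $G$.

\begin{enumerate}[(B1)]
\item If $\xi$ is a semistable $M$-bundle and $Z(M)^\circ$ acts on a representation $V$ by scalars, then $V_\xi$ is semistable. In positive characteristic, this is \cite[Theorem 3.23]{RR} combined with the fact that Frobenius pullback preserves semistability in genus $1$ \cite{Sun}.
\item If the rank and the degree $e$ are coprime, then the determinant makes the stack of semistable vector bundles a $\mb{G}_m$-gerbe over $\pic^e(E)$ (\cite{Ati}, \cite[Theorem 4.2.6]{D19}). Consequently, suppose that $[M, M]$ is a product of special linear groups, and fix a degree for which each factor gives vector bundles of coprime rank and degree. Then the semistable $M$-bundles of that degree form a $Z(M)$-gerbe over the coarse moduli space of $M/[M, M]$-bundles.
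\item Let $Q = M \ltimes U$ be a parabolic subgroup of a Levi subgroup of $G$. Let $\xi$ be a family of semistable $M$-bundles whose slope pairs negatively with the roots of $U$. Then the lifts of $\xi$ to $Q$ form an affine space bundle, with the split lift as origin, whose fibres are $Z(M)$-equivariantly isomorphic to $H^1(E, \mathrm{Lie}(U)_\xi)$ (\cite{FM}, \cite[\S 4.1]{D19}).
\end{enumerate}

Let $\mc{M} \subseteq \bun_{L, rig}^{ss, \mu}$ be the fibre of $\varpi_i$ over $\mc{O}(-O_E)$. Translations act simply transitively on $\pic^{-1}(E)$, so $\mc{M} \cong \bun_{L, rig}^{ss, \mu}/E$.

\begin{construction} \label{cons:slice}
In types $A$, $E$, $F$ and $G$, fact (B2) applies to $L$, since each of the relevant vector bundles either has degree $1$ or is $\mc{V}$. So $\mc{M}$ is a gerbe under the torus $Z(L)/Z(G)$. Its base $Z_0$ is $\pic^{-1}(E)$ in type $A$ and a point otherwise. Choose a section $Z_0 \to \mc{M}$.

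In types $B$, $C$ and $D$, let $R = L \cap P_{\Delta \setminus \{\alpha_i, \alpha_l\}}$, with Levi factor $L'$. Reductions of an $L$-bundle to $R$ are line subbundles of $\mc{V}$. For a semistable $L'$-bundle $\xi'$ with $\varpi_i(\xi') = \mc{O}(-O_E)$ and $\varpi_l(\xi') = \mc{O}$, the decomposition of $\mc{V}$ under $\varpi_l^\vee$ is as follows. In types $C$ and $D$ it is $\mc{O} \oplus \mc{V}_1$, where $\mc{V}_1$ is stable of degree $2$ and of rank $1$ or $3$ respectively. In type $B$ it is $\mc{O} \oplus \mc{V}_1 \oplus \mc{V}_2$, where $\mc{V}_1$ and $\mc{V}_2$ are stable of degree $1$ and of ranks $2$ and $1$. By (B2), there is exactly one such $\xi'$, and its automorphism group is $Z(L')$. The Lie algebra of the unipotent radical of $R$ gives the bundle $\bigoplus_s \mc{V}_s^\vee$, and we may orient $\mb{G}_m = \varpi_l^\vee(\mb{G}_m) \subseteq Z(L')/Z(G)$ so that $\mc{V}_s^\vee$ has weight $s$. By (B3), the lifts of $\xi'$ to $R$ form an affine plane $\Pi$. We set
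\[ Z_0 = (\Pi \setminus \{0\})/\mb{G}_m = \mb{P}(1, e) \longrightarrow \bun_{L, rig}, \]
where $e = 2$ in type $B$ and $e = 1$ in types $C$ and $D$. On $Z_0 \times E$, the bundle $\mc{V}$ has a filtration with subbundle $\mc{O}(e) \boxtimes \mc{O}$ and further graded pieces $\mc{O}(e - s) \boxtimes \mc{V}_s$ for $s = 1, \ldots, e$.

In every type, let $P^+$ be the parabolic subgroup opposite to $P$. The \emph{slice} is
\[ Z = \bun_{P^+, rig} \times_{\bun_{L, rig}} Z_0 \longrightarrow \bun_{G, rig}, \]
and $\tilde{Z} = \tbun_{G, rig} \times_{\bun_{G, rig}} Z$. We write $\xi_z$ for the $G$-bundle at $z \in Z$.
\end{construction}

In \cite{D20}, the section $Z_0 \to \mc{M}$ is chosen so as to trivialise the theta bundle, which allows $\tilde{\chi}_Z$ to be lifted to $\Theta_Y^{-1}$. Our arguments apply to any section.

\begin{prop} \label{prop:slice}
The morphism $Z_0 \to \bun_{L, rig}$ factors through a smooth morphism $Z_0 \to \mc{M}$ whose nonempty fibres are connected. The stack $Z$ has dimension $l + 3$ and is smooth over $\bun_{G, rig}/E$. A one-parameter subgroup $\mb{G}_m \subseteq Z(L)/Z(G)$ with centraliser $L$ acts on $Z$ over $\bun_{G, rig}$, and contracts it onto $Z_0$.
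\end{prop}
\begin{proof}
The first assertion needs proof only in types $B$, $C$ and $D$. Suppose that $\mc{V}$ is unstable at some point of $\Pi$. Then either it has a stable quotient $\mc{Q}$ of degree $\leq 0$, or it has rank $4$ and a line subbundle of degree $1$. The second alternative is excluded in type $D$, where $\mc{O}$ and $\mc{V}_1$ have slope $< 1$. It implies the first in type $B$, where $\mc{V} \cong \mc{V}^\vee \otimes \mc{V}_2$. So $\mc{Q}$ exists. As $\Hom(\mc{V}/\mc{O}, \mc{Q}) = 0$, the map $\mc{O} \to \mc{Q}$ is nonzero, and hence an isomorphism. Thus $\mc{O} \subseteq \mc{V}$ has a complement, the $R$-bundle reduces to $L'$, and our point is $0$. This shows that $Z_0$ maps to $\mc{M}$.

The quotient of $\Pi \setminus \{0\}$ by $Z(L')/Z(G) \cong \mb{G}_m^2$ parametrises bundles in $\mc{M}$ with a trivial line subbundle of $\mc{V}$ for which the associated $L'$-bundle is semistable. It is therefore open in the $\mb{P}^1$-bundle $\mb{P}(\pi_*\mc{V})$ over $\mc{M}$. Since $Z_0$ is a $\mb{G}_m$-torsor over this quotient, the first assertion follows.

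The dimension of $Z$ and the contracting action of $\pm\sum_{\beta \in t}\varpi_\beta^\vee$ come from (B3) and \eqref{eq:floor}. Finally, $Z \to \bun_{P^+, rig}/E$ is smooth by base change, and $\bun_{P^+} \to \bun_G$ is smooth along its image because $\mf{g}/\mf{p}^+$ gives a bundle filtered by semistable bundles of positive slope.
\end{proof}

In type $A$, these properties are symmetric in $\alpha_i$ and $\alpha_j$. We will use this to exchange $(i, c_0)$ with $(j, c_1)$.

\subsection{Degrees of reductions} \label{subsection:degrees}

The next lemma is the basis of the whole argument.

\begin{lem} \label{lem:bound}
Let $z \in Z$, and let $\sigma$ be a reduction of $\xi_z$ to $P_I$.
\begin{enumerate}[(1)]
\item \label{itm:bound1} For $\alpha_r \notin I$, we have $\deg \varpi_r(\sigma) \geq -1$ if $r \in \{i, j\}$, and $\deg \varpi_r(\sigma) \geq 0$ otherwise.
\item \label{itm:bound2} If $P_I = P$ and $\sigma$ has slope $\mu$, then $z \in Z_0$ and $\sigma$ is induced by the $L$-bundle at $z$. Moreover, $Z_0 \cong \bun_{P, rig}^\mu \times_{\bun_{G, rig}} Z$.
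\end{enumerate}
\end{lem}
\begin{proof}
Let $\varpi$ be a dominant character of $P_I$, and let $V = H^0(G/B, \mc{L}_\varpi)^\vee$ be the Weyl module of lowest weight $-\varpi$. The reduction gives a line subbundle $\varpi(\sigma)^{-1} \subseteq V_{\xi_z}$. On the other hand, $\xi_z$ is induced from a $P^+$-bundle with semistable Levi bundle. By (B1), $V_{\xi_z}$ is filtered by semistable bundles of slopes $\langle \nu, \mu \rangle \leq \langle \varpi, -\mu \rangle$, where $\nu$ runs over the weights of $V$. Taking $\varpi = \varpi_r$ gives $-\deg \varpi_r(\sigma) \leq m_r$, so \eqref{itm:bound1} follows from \eqref{eq:floor}.

For \eqref{itm:bound2}, take $\varpi = \sum_{\beta \in t} \varpi_\beta$, so that $G/P \subseteq \mb{P}(V)$. The lowest weight space is a $P^+$-quotient of $V$. It gives a line bundle quotient $N$ of $V_{\xi_z}$, of the same degree as $\varpi(\sigma)^{-1}$, whose kernel $K$ is filtered by semistable bundles of strictly smaller slope. So $\varpi(\sigma)^{-1} \to N$ is nonzero, and hence an isomorphism. This says that $\sigma$ lies everywhere in the open cell $P^+/L \subseteq G/P$. The $P^+$-bundle therefore reduces to $L$, which means that $z \in Z_0$. Also, $\sigma$ is unique because $\Hom(N, K) = 0$. Thus the natural closed immersion of $Z_0$ into the fibre product is surjective. The fibre product is smooth over $\bun_{P, rig}/E$, hence reduced, so the immersion is an isomorphism.
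\end{proof}

We also need to understand the reductions fixed by $\mb{G}_m$. The following calculation is a variant of \cite[Lemmas 3.4.3 and 3.4.4]{D20}.

\begin{lem} \label{lem:fixed}
Let $z \in Z_0$, and let $\sigma$ be a $\mb{G}_m$-fixed reduction of $\xi_z$ to $B$ of degree $-\alpha_j^\vee$. Then there is a reduction $\tau$ to $B$ of degree $-\kappa$ that induces the same reduction to $P_{c_0}$ as $\sigma$.
\end{lem}
\begin{proof}
We first claim that an element $w \in W$ lies in $W_{c_0}$ if $w^{-1}\kappa > 0$ and $w^{-1}\alpha_r^\vee > 0$ for all $r \neq i$. Write $c_0 = (\beta_1, \ldots, \beta_{n_0})$ as in Notation \ref{notation:chains}. The weight $\varpi_j - \varpi_i = s_{\beta_{n_0}} \cdots s_{\beta_1}\varpi_{\beta_1}$ is $W_{c_0}$-conjugate to a dominant weight, so it is nonnegative on every positive coroot not supported on $c_0$. Any such coroot is therefore a nonnegative combination of $\kappa$ and the $\alpha_r^\vee$ with $r \neq i$, and so remains positive under $w^{-1}$. This proves the claim.

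The components of $(G/B)^{\mb{G}_m}$ are the varieties $LwB/B \cong L/(L \cap B)$, where $w^{-1}\beta > 0$ for all $\beta \in \Delta \setminus t$. So $\sigma = \tau w$ for one such $w$ and some reduction $\tau$ of the $L$-bundle to $L \cap B$, of degree $-w\alpha_j^\vee$. Since the $L$-bundle has slope $\mu$, the coroot $w\alpha_j^\vee$ contains $\beta^\vee$ with coefficient $1$ for each $\beta \in t$. It is therefore positive, and it is at most $\kappa$ by Lemma \ref{lem:bound}. If it were $\alpha_i^\vee$, then we would have $t = \{\alpha_i\}$ and $w^{-1}$ would keep all simple roots positive, giving the contradiction $w = 1$. Hence $w\alpha_j^\vee = \kappa$.

It remains to show that $w \in W_{c_0}$. This follows from the claim, unless we are in type $A$ and $w^{-1}\alpha_j^\vee < 0$. In that case $w^{-1}\alpha_i^\vee > 0$, so the claim with $i$ and $j$ exchanged gives $w \in W_{c_1}$. This is incompatible with $w\alpha_j^\vee = \kappa$.
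\end{proof}

\section{Computing the resolution} \label{section:resolution}

We now prove Theorem \ref{thm:main}, one part at a time. Throughout the section, $\{a, b\} = \{i, j\}$.

\subsection{Decomposition of the unstable fibres} \label{subsection:decomposition}

We begin by recalling what is needed from the construction of \eqref{eq:gs}. Let $\KM^\lambda$ be the stack of $G$-bundles $\xi$ equipped with a \emph{stable section} of $\xi/B$ of degree $\lambda$, so that $\tbun_G = \KM^0$. A stable section is a stable map made up of a section $\sigma$ and trees of rational curves, of degrees $\lambda_r > 0$, in the fibres over points $x_r \in E$. There is a morphism $\KM^\lambda \to Y^\lambda$ sending it to the $T$-bundle of $\sigma$ plus $\sum_r \lambda_r(x_r)$. The following facts are general ones, and make no reference to subregular bundles.

\begin{enumerate}[(K1)]
\item The stack $\KM^\lambda$ has dimension $\langle 2\rho, \lambda \rangle$, is proper over $\bun_G$, and is smooth over $Y^\lambda$. Its boundary, where the domain curve is singular, is a divisor with normal crossings relative to $Y^\lambda$, with one branch for each node (\cite{Cam}, \cite[Chapter 3]{Dth}, \cite[\S 2.1]{D19}).
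\item Over the locus of curves with at most one node, the universal curve is the blowup of $\KM^\lambda \times E$ along the graph of the map from the boundary to $E$ that records the node \cite[Proposition 2.1.7]{D19}.
\item The morphism $\psi$ is surjective, and the fibre of $\chi$ over the cone point is the unstable locus. We have $\tilde{\chi}^{-1}(0_{\Theta_Y^{-1}}) = \sum_{\lambda > 0} \frac{1}{2}(\lambda \,|\, \lambda)D_\lambda$. Here $D_\lambda$ is the union of the branches whose node cuts off a tree of degree $\lambda$, and the invariant form takes the value $2$ on short coroots \cite[Theorem 1.0.1, \S 2.1 and Corollary 3.3.8]{D19}.
\end{enumerate}

Set
\[ X^\lambda = (\KM_{rig}^{-\lambda} \times_{\bun_{G, rig}} Z) \times E, \]
and map it to $Y$ by adding $\lambda(x)$ to the image in $Y^{-\lambda}$, where $x$ is the coordinate on $E$. Translating $x$ to $O_E$ identifies $X^\lambda$ with $\KM_{rig}^{-\lambda} \times_{\bun_{G, rig}/E} Z$, which is smooth of relative dimension $l + 4$ over $\KM_{rig}^{-\lambda}$. So $X^\lambda \to Y$ is smooth of relative dimension $4 - \langle 2\rho, \lambda \rangle$, and its boundary has relative normal crossings. This applies in particular to $X^0 = \tilde{Z} \times E$.

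\begin{prop} \label{prop:decomposition}
Part \eqref{itm:main1} of Theorem \ref{thm:main} holds. The boundary $\Sigma$ of $X^{\alpha_a^\vee}$ is isomorphic to $Y \times \pic^0(E)$, and $D_{\alpha_a^\vee}(Z)$ is the blowup of $X^{\alpha_a^\vee}$ along $Y \times \{0\} \subseteq \Sigma$. The exceptional divisor is $D_{\alpha_a^\vee}(Z) \cap D_\kappa(Z)$, and the proper transform of $\Sigma$ is $D_{\alpha_i^\vee}(Z) \cap D_{\alpha_j^\vee}(Z)$.
\end{prop}
\begin{proof}
By Lemma \ref{lem:bound}, the trees at any point of $\tilde{Z}$ have total degree at most $\kappa$. So the only divisors that can occur are $D_{\alpha_i^\vee}$, $D_{\alpha_j^\vee}$ and $D_\kappa$, whose multiplicities are $d$, $1$ and $1$. All three do occur, since by Lemma \ref{lem:kappa} below there are sections of degree $-\kappa$, to which we may attach rational curves. Moreover, different nodes of a curve cut off trees of different degrees. So no $D_\lambda(Z)$ crosses itself, and each is smooth over $Y$. This proves part \eqref{itm:main1}.

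Cutting at the node identifies $D_\lambda(Z)$ with the stack of pairs consisting of a pointed stable section of degree $-\lambda$ and a pointed stable map of genus $0$ and degree $\lambda$, whose marked points have the same image. Through each point of $G/B$ there is exactly one curve of degree $\alpha_a^\vee$, the fibre of $G/B \to G/P_{\{\alpha_a\}}$. Hence $D_{\alpha_a^\vee}(Z)$ is the universal curve over $\KM_{rig}^{-\alpha_a^\vee} \times_{\bun_{G, rig}} Z$.

By Lemma \ref{lem:bound} again, a point of $\Sigma$ consists of $z \in Z$, a section of $\xi_z/B$ of degree $-\kappa$, a point $x_b \in E$ at which a curve of degree $\alpha_b^\vee$ is attached, and the point $x_a = x$. Lemma \ref{lem:kappa} shows that
\begin{equation} \label{eq:sigma}
(y, x_j - x_i) \colon \Sigma \longrightarrow Y \times \pic^0(E)
\end{equation}
is an isomorphism, where $y$ denotes the map to $Y$. By (K2), the universal curve is the blowup of $X^{\alpha_a^\vee}$ along the locus $x_i = x_j$ in $\Sigma$. The exceptional divisor and the proper transform of $\Sigma$ are the loci where the marked point lies on the rational and on the elliptic component of a nodal curve, respectively. These are the stated intersections.
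\end{proof}

The connectedness argument in the next proof follows \cite[Lemma 3.4.7]{D20}.

\begin{lem} \label{lem:kappa}
The morphism $f \colon X^\kappa \to Y$ is an isomorphism.
\end{lem}
\begin{proof}
By Lemma \ref{lem:bound}, $X^\kappa$ has no boundary, and
\[ X^\kappa = \bun_{L \cap B, rig}^{-\kappa} \times_{\bun_{L, rig}/E} Z_0. \]
So $X^\kappa$ is proper and representable over the proper stack $Z_0$. The fibres of $\bun_{L \cap B, rig}^{-\kappa} \to Y^{-\kappa}$ are smooth and connected, since every $(L \cap B)$-bundle degenerates to its $T$-bundle. By Proposition \ref{prop:slice}, each fibre of $f$ is smooth, with connected fibres, over an open substack of one of them. Thus $f$ is proper and smooth of relative dimension $0$, and its nonempty fibres are connected.

Next we show that $X^\kappa \to Z_0$ is surjective. By (K3) and Lemma \ref{lem:bound}, the unstable locus of $Z$ is the union of the closed images of $X^{\alpha_i^\vee}$ and $X^{\alpha_j^\vee}$. As a fibre of $\chi$, it has dimension at least $(l + 3) - (l + 1) = 2$ at every point. Outside type $A$, the first image lies in $Z_0$, which has dimension at most $1$, so the second image is the whole unstable locus. In type $A$ we are free to exchange $i$ and $j$. So, given $z \in Z_0$, we may assume that $\xi_z/B$ has a stable section of degree $-\alpha_j^\vee$. By properness, it has one that is fixed by $\mb{G}_m$. Either this is nodal or Lemma \ref{lem:fixed} applies to it, and in both cases we obtain a section of degree $-\kappa$.

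In particular $X^\kappa \neq \emptyset$, so $f$ is surjective and $X^\kappa$ is connected. Outside type $B$, $f$ is now a bijective \'etale morphism of varieties, and we are done. In type $B$, its fibres are classifying stacks of finite group schemes. The diagonal of $f$ is finite, and it is flat and surjective because it is so on each fibre. It has degree $1$ at the points over the non-stacky locus of $Z_0$, and such points exist. So the diagonal is an isomorphism, and hence so is $f$.
\end{proof}

\subsection{Refining a reduction} \label{subsection:refining}

In this subsection, we contract $X^{\alpha_a^\vee}$ by forgetting part of the reduction. For $\alpha_b \in I \subseteq \Delta \setminus \{\alpha_a\}$, let $X_I$ be the stack of tuples $(y, x, z, \sigma)$, where $y \in Y$, $x \in E$, $z \in Z$, and $\sigma$ is a reduction of $\xi_z$ to $P_I$ such that
\[ \varpi(\sigma) = \varpi(y) \otimes \mc{O}(-\langle \varpi, \alpha_a^\vee \rangle x) \quad \text{for all } \varpi \in \mb{X}^*(P_I). \]
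This stack is representable and separated over $Z$. It is smooth over $Y$ by the translation argument used for $X^\lambda$, since $\bun_{P_I} \to \bun_{P_I/[P_I, P_I]}$ is smooth. We also set $X_\emptyset = X^{\alpha_a^\vee}$. For $I \subseteq I'$, there is a forgetful morphism $X_I \to X_{I'}$. (When $I = \emptyset$, note that curves of degree $\alpha_b^\vee$ are contracted in $G/P_{I'}$.)

Let $J_a = (\beta_1, \ldots, \beta_n)$, and abbreviate $X_{\{\beta_r, \ldots, \beta_n\}}$ to $X_r$, so that $X_{n + 1} = X^{\alpha_a^\vee}$.

\begin{prop} \label{prop:blowups}
For $1 \leq r \leq n$, $X_r \to Y$ is a smooth family of surfaces and $\Sigma \to X_r$ is a closed immersion. The morphism $X_{r + 1} \to X_r$ is the blowup along the section $\theta_r$ of $\Sigma \to Y$ if $a = j$, and along $\theta_r'$ if $a = i$.
\end{prop}

The proof takes two lemmas. Given a vector bundle $\mc{A}$ on $X \times E$, let $\mb{P}H^0(\mc{A}) \to X$ be the space of lines of sections. Its points over a scheme $U \to X$ are the line bundles $\ell$ on $U$ equipped with a map $\ell \boxtimes \mc{O} \to \mc{A}|_{U \times E}$ that is nonzero on each $\{u\} \times E$. Locally, $R\pi_*\mc{A}$ is a complex of vector bundles $K^0 \to K^1$, and $\mb{P}H^0(\mc{A})$ is the zero locus of $\mc{O}(-1) \to K^1$ in $\mb{P}(K^0)$. If $H^1(\mc{A})$ vanishes at all points, then $\mb{P}H^0(\mc{A})$ is the projective bundle $\mb{P}(\pi_*\mc{A})$, of relative dimension $\deg \mc{A} - 1$.

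\begin{lem} \label{lem:step}
Let $\alpha_b \in I \subseteq \Delta \setminus \{\alpha_a\}$, and let $(I, \beta)$ be a linear pair such that $\beta \neq \alpha_b$ or $I = \{\alpha_b\}$. Then
\[ X_{I \setminus \{\beta\}} \cong \mb{P}H^0(\mc{A}(I, \beta)) \]
over $X_I$, where $\mc{A}(I, \beta) = V(I, \beta)_\sigma \otimes \varpi_\beta(y)$.
\end{lem}
\begin{proof}
Write $\mc{A} = \mc{A}(I, \beta)$. A reduction $\sigma'$ of $\sigma$ to $P_{I \setminus \{\beta\}}$ is a line subbundle of $V(I, \beta)_\sigma$, and this subbundle has class $\varpi_\beta(\sigma')^{-1}$. A nonzero section of $\mc{A}$ with divisor of zeros $F$ therefore determines a reduction with
\begin{equation} \label{eq:zeros}
\varpi_\beta(\sigma') = \varpi_\beta(y) \otimes \mc{O}(-F).
\end{equation}
If $\beta \neq \alpha_b$, then $F = 0$ by Lemma \ref{lem:bound}. So the two sides have the same functor of points.

If $I = \{\alpha_b\}$, then Lemma \ref{lem:bound} gives $\deg F \leq 1$. Sections of $\mc{A}$ are now the same as sections of $\mc{L}_{\alpha_b - \varpi_b} \otimes \varpi_b(y)$ on the ruled surface $\mb{P}(\mc{A}) \subseteq \xi_z/B$, so $\mb{P}H^0(\mc{A})$ parametrises the effective divisors in this class. Such a divisor is the union of $\sigma'$ and the fibre over $F$, and is thus a stable section of degree $-\alpha_a^\vee$. Together with $x$, it determines $\sigma$ and $y$, the coordinate $\varpi_b(y)$ being given by its class. We obtain a monomorphism $\mb{P}H^0(\mc{A}) \to X_\emptyset$.

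Conversely, the universal stable section over $X_\emptyset$ is embedded as a relative divisor in the ruled surface of its $P_I$-reduction. It has the required class at each point, by \eqref{eq:zeros} and the definition of $X_\emptyset \to Y$. Since $X_\emptyset$ is reduced, the seesaw theorem shows that it has this class up to a line bundle on $X_\emptyset$. So the monomorphism has a section, and is an isomorphism.
\end{proof}

Successive steps along a chain are related as follows. Suppose that $\beta$ is an end of a type $A$ component of $I$, that it has a neighbour $\beta'$ in $I$, and that it is not adjacent to $\alpha_a$. The quotient of $V(I, \beta)$ by its lowest weight line is $V(I \setminus \{\beta\}, \beta')$ twisted by the character $\varpi_{\beta'} - \varpi_\beta + \beta$, which vanishes on $\alpha_a^\vee$. Hence, on $X_{I \setminus \{\beta\}} \times E$,
\begin{equation} \label{eq:next}
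\mc{A}(I \setminus \{\beta\}, \beta') = (\mc{A}(I, \beta)/\ell) \otimes \beta(y)^{-1},
\end{equation}
where $\ell$ is the tautological line of sections.

For $1 \leq r \leq n$, put $\mc{A}_r = \mc{A}(\{\beta_r, \ldots, \beta_n\}, \beta_r)$, so that $X_{r + 1} = \mb{P}H^0(\mc{A}_r)$. Of the weights in Notation \ref{notation:linear}, only the highest one, $\nu = -\varpi_{\beta_r} + \beta_r + \cdots + \beta_n$, is nonzero on $\alpha_a^\vee$. It satisfies $\langle \nu, \alpha_a^\vee \rangle = -1$ and $\langle \nu, \alpha_b^\vee \rangle = 1$. In particular, $\deg \mc{A}_r = 1$.

\begin{lem} \label{lem:jump}
The morphism $\Sigma \to X_r$ is a closed immersion, and its image is the set of points at which $\mc{A}_r$ has a line bundle quotient of degree $0$. We have $h^1(\mc{A}_r) = 1$ at the points of $\Sigma$ with
\begin{equation} \label{eq:centre}
x_b - x_a = (\beta_r + \cdots + \beta_n)(y),
\end{equation}
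and $h^1(\mc{A}_r) = 0$ at all other points of $X_r$.
\end{lem}
\begin{proof}
At a point of $X_r$, a nonzero subbundle of $\mc{A}_r$ of corank $c \geq 1$ is a reduction $\sigma'$ of $\sigma$ to the parabolic subgroup obtained by deleting $\beta = \beta_{n + 1 - c}$. Its determinant corresponds to $-\varpi_\beta$ plus a character of $P_{\{\beta_r, \ldots, \beta_n\}}$ that vanishes on $\alpha_a^\vee$, so its degree is $-\deg \varpi_\beta(\sigma')$. By Lemma \ref{lem:bound}, this degree is at most $1$ if $c = 1$, and at most $0$ if $c \geq 2$. It follows that any nonzero map from $\mc{A}_r$ to a line bundle $N$ of degree $0$ is surjective, and that its kernel $K$ satisfies
\begin{equation} \label{eq:vanishing}
\Hom(K, N') = 0 \quad \text{for all } N' \in \pic^0(E).
\end{equation}
By Serre duality, $h^1(K) = 0$, and so $h^0(K) = 1$.

Let $\Sigma_r$ be the stack of points of $X_r$ equipped with a line bundle quotient $N$ of $\mc{A}_r$ of degree $0$. By \eqref{eq:vanishing}, $\Sigma_r \to X_r$ is a monomorphism. For $r < n$, \eqref{eq:next} shows that a family in $\Sigma_{r + 1}$ is a family in $\Sigma_r$ together with a line of sections of $K$. There is exactly one such line, so $\Sigma_{r + 1} \cong \Sigma_r$. For $r = n$, the quotient $N$ is a reduction $\tau$ to $B$ of degree $-\kappa$, and the equation $\varpi_b(y) = \varpi_b(\tau) \otimes \mc{O}(x_b)$ exchanges the coordinate $\varpi_b(y)$ for a point $x_b \in E$. So $\Sigma_n = \Sigma$. Thus $\Sigma \to X_r$ is a monomorphism with the stated image. It is proper, and hence a closed immersion.

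Finally, $H^1(\mc{A}_r)$ is dual to $\Hom(\mc{A}_r, \mc{O})$. This vanishes away from $\Sigma$, and on $\Sigma$ it equals $\Hom(N, \mc{O})$ by \eqref{eq:vanishing}. The result follows, since
\[ N = \nu(\tau) \otimes \varpi_{\beta_r}(y) = (\beta_r + \cdots + \beta_n)(y) \otimes \mc{O}(x_a - x_b). \qedhere \]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:blowups}]
In the coordinates \eqref{eq:sigma}, equation \eqref{eq:centre} defines the section $\theta$ named in the proposition. By the two lemmas, $X_{r + 1} \to X_r$ is an isomorphism away from $\theta(Y)$. The point $\theta(y)$ lies on the curve $\Sigma_y$, so it is not isolated in its fibre. By descending induction on $r$, the smooth morphism $X_r \to Y$ therefore has relative dimension $2$.

Let $p = \theta(y)$. This point has trivial stabiliser, as it lies on $\Sigma$. We have $h^0(\mc{A}_r) = 2$ and $h^1(\mc{A}_r) = 1$ at $p$. So, \'etale locally near $p$, $R\pi_*\mc{A}_r$ is a complex $(g_1, g_2) \colon \mc{O}^2 \to \mc{O}$ with $g_1(p) = g_2(p) = 0$, and
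\[ X_{r + 1} = \{u_1g_1 + u_2g_2 = 0\} \subseteq X_r \times \mb{P}^1. \]
The fibre of $X_{r + 1}$ over $y$ is a smooth surface containing $\{p\} \times \mb{P}^1$. Hence $u_1\,dg_1 + u_2\,dg_2$ is nonzero on the tangent plane of $(X_r)_y$ at $p$, for every $[u_1 : u_2]$. In other words, $g_1$ and $g_2$ are coordinates on $X_r$ relative to $Y$. Their common zero locus is therefore reduced, and so equals $\theta(Y)$. The displayed equation is that of its blowup.
\end{proof}

We define $D_1$ to be $X_1$ for $a = j$, and $D_1'$ to be $X_1$ for $a = i$. Propositions \ref{prop:decomposition} and \ref{prop:blowups} supply all the blowups in Theorem \ref{thm:main}. For parts \eqref{itm:main2} and \eqref{itm:main4}, it remains to identify $D_1$ and $D_1'$.

\subsection{The divisor $D_{\alpha_j^\vee}(Z)$} \label{subsection:dj}

Here we use the following case of the Bia{\l}ynicki-Birula theorem (\cite{BB}; see \cite[\S 5]{AHR} for algebraic spaces). Let $\mb{G}_m$ act on a smooth separated algebraic space of finite type. If the fixed locus is connected and every orbit has a limit at $0$, then the space is an affine space bundle over the fixed locus.

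\begin{prop} \label{prop:dj}
The stack $D_1$ is a line bundle over $\Sigma$, with $\Sigma$ as its zero section. So part \eqref{itm:main2} of Theorem \ref{thm:main} holds.
\end{prop}
\begin{proof}
The action of $\mb{G}_m$ on $Z$ lifts to each $X_r$. It fixes $\Sigma$ pointwise, because the points of $\Sigma$ come from reductions of $L$-bundles to $L \cap B$. As $X^{\alpha_j^\vee}$ is proper over $Z$, each of its orbits has a limit at $0$, which is a fixed point over $Z_0$. Either the limit lies in $\Sigma$, or Lemma \ref{lem:fixed} shows that its $P_{c_0}$-reduction is induced by a section of degree $-\kappa$. In the second case $\mc{A}_1$ has a line bundle quotient of degree $0$, so the limit maps into $\Sigma \subseteq D_1$ by Lemma \ref{lem:jump}. Since $X^{\alpha_j^\vee} \to D_1$ is surjective, every orbit in $D_1$ has a limit in $\Sigma$.

The stack $D_1$ has finite inertia, so its points with nontrivial stabiliser form a closed invariant subset. This subset misses $\Sigma$, and is therefore empty. So $D_1$ is an algebraic space with fixed locus $\Sigma$, and the theorem above makes it an $\mb{A}^1$-bundle over $\Sigma$. An $\mb{A}^1$-bundle with a section is a line bundle.
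\end{proof}

\subsection{The divisor $D_{\alpha_i^\vee + \alpha_j^\vee}(Z)$} \label{subsection:dij}

For the third component we use the triple point formula, familiar from the theory of degenerations of surfaces. The observation that there is a unique $B$-fixed stable map is taken from the proof of \cite[Proposition 3.5.2]{D20}.

\begin{prop} \label{prop:dij}
For every $y \in Y$, the fibre $S$ of $D_\kappa(Z)$ over $y$ is isomorphic to $\mb{F}_{d - 1}$.
\end{prop}
\begin{proof}
By Lemma \ref{lem:kappa} and the proof of Proposition \ref{prop:decomposition}, $S$ is the space of pointed stable maps to $G/B$ of genus $0$ and degree $\kappa$ that send the marked point to $B/B$. Such a map is birational on each component that it does not contract, and has no automorphisms. So $S$ is a smooth projective surface with an action of $B$. The image of a $B$-fixed map is a union of Schubert curves, which must be those of degrees $\alpha_i^\vee$ and $\alpha_j^\vee$. There is thus a single fixed point $p$, at which these two curves are joined by a contracted component carrying the marking. By Borel's fixed point theorem, $S$ is connected.

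Let $\Gamma_a = S \cap D_{\alpha_a^\vee}(Z)$. The curves $\Gamma_i$ and $\Gamma_j$ meet only at $p$, and do so transversely. By Proposition \ref{prop:decomposition}, $\Gamma_a \cong \mb{P}^1$ is the last exceptional curve of the surface $D_{\alpha_a^\vee}(Z)_y$. Computing on that surface and on $S$ gives
\[ D_\kappa(Z) \cdot \Gamma_a = -1, \qquad D_{\alpha_b^\vee}(Z) \cdot \Gamma_a = 1, \qquad D_{\alpha_a^\vee}(Z) \cdot \Gamma_a = (\Gamma_a^2)_S. \]
By \eqref{eq:gs}, the line bundle of the divisor $dD_{\alpha_i^\vee}(Z) + D_{\alpha_j^\vee}(Z) + D_\kappa(Z)$ is pulled back from $Y \times Z$, so it has degree $0$ on $\Gamma_a$. Hence $(\Gamma_i^2)_S = 0$ and $(\Gamma_j^2)_S = 1 - d$.

It follows that $\Gamma_i$ is a fibre of a ruling of $S$, and that $\Gamma_j$ is a section. A component of a singular fibre would have negative self-intersection. It would then be $B$-stable, and so would contain $p \in \Gamma_i$, which is impossible. So $S$ is a Hirzebruch surface with a section of self-intersection $1 - d \leq 0$, as required.
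\end{proof}

\subsection{The divisor $D_{\alpha_i^\vee}(Z)$} \label{subsection:di}

The next proposition finishes the proof of Theorem \ref{thm:main}.

\begin{prop} \label{prop:di}
The fibres of $D_1' \to Y$ are the surfaces listed in part \eqref{itm:main4} of Theorem \ref{thm:main}.
\end{prop}
\begin{proof}
In type $A$, this is Proposition \ref{prop:dj} with $i$ and $j$ exchanged. In the other types, take $a = i$. By Lemma \ref{lem:bound}\eqref{itm:bound2}, we have $X_{\Delta \setminus \{\alpha_i\}} = Y \times Z_0$, the point $x$ being determined by the condition on $\varpi_i$. We pass from here to $D_1'$ by Lemma \ref{lem:step}.

First delete the roots of $c_0 \setminus \{\alpha_i\}$ one by one, starting with the one furthest from $\alpha_i$. The bundle $\mc{A}$ for the first step is semistable of degree $1$, by (B1). By \eqref{eq:next}, each later bundle is a degree $1$ quotient of it, up to a twist of degree $0$. So $H^1$ vanishes at every step, and $X_{c_1} = Y \times Z_0$.

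Next delete $\delta$. The bundle for this step is $\mc{V} \otimes \varpi_\delta(y)$, which is semistable of positive degree, so
\[ X_{c_1 \setminus \{\delta\}} = \mb{P}(\pi_*(\mc{V} \otimes \varpi_\delta(y))) \longrightarrow Y \times Z_0. \]
Outside type $F$ we have $c_1 \setminus \{\delta\} = J_i$, so this is $D_1'$.

In types $E$ and $G$, $Z_0$ is a point and $\deg \mc{V} = 3$, so the fibres are $\mb{P}^2$.

In types $B$, $C$ and $D$, fix $y$, and put $N = \varpi_l(y)$ and $\mc{E} = \pi_*(\mc{V} \otimes N)$. On $Z_0 = \mb{P}(1, e)$ we have $H^1(\mc{O}(m)) = 0$ for $m \geq 0$. So the filtration in Construction \ref{cons:slice} gives an exact sequence
\[ 0 \longrightarrow H^0(N) \otimes \mc{O}(e) \longrightarrow \mc{E} \longrightarrow \mc{O}(e - 1) \oplus \mc{O} \longrightarrow H^1(N) \otimes \mc{O}(e) \longrightarrow 0. \]
If $N$ is nontrivial, then $\mc{E} = \mc{O} \oplus \mc{O}(e - 1)$. If $N$ is trivial, then $\mc{E}$ is an extension of $\mc{O}(-1)$ by $\mc{O}(e)$. This splits, so $\mb{P}(\mc{E}) = \mb{P}(\mc{O} \oplus \mc{O}(e + 1))$. Setting $e = 1$ and $e = 2$ gives the surfaces in the theorem.

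In type $F$, $Z_0$ is a point and the fibres of $X_{\{\alpha_2\}} \to Y$ are projective lines. It remains to delete $\alpha_2$. Fix $y$ and put $N = \alpha_1(y)^{-1}$. By \eqref{eq:next}, the bundle $\mc{A}$ on $\mb{P}^1 \times E$ for this step is the quotient of a constant semistable bundle of degree $2$ by $\mc{O}(-1) \boxtimes N$. So $H^1(\mc{A})$ vanishes, the fibre of $D_1'$ is $\mb{P}(\pi_*\mc{A})$, and there is an exact sequence
\[ 0 \longrightarrow H^0(N) \otimes \mc{O}(-1) \longrightarrow \mc{O}^2 \longrightarrow \pi_*\mc{A} \longrightarrow H^1(N) \otimes \mc{O}(-1) \longrightarrow 0. \]
Hence $\pi_*\mc{A}$ is $\mc{O}^2$ if $N$ is nontrivial, and $\mc{O}(1) \oplus \mc{O}(-1)$ if $N$ is trivial. The fibre is $\mb{F}_0$ or $\mb{F}_2$ accordingly.
\end{proof}

\begin{thebibliography}{AHR}

\bibitem[AHR]{AHR} J.~Alper, J.~Hall and D.~Rydh, \emph{A Luna \'etale slice theorem for algebraic stacks}, Ann.\ of Math.\ (2) \textbf{191} (2020), 675--738.

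\bibitem[A]{Ati} M.~F.~Atiyah, \emph{Vector bundles over an elliptic curve}, Proc.\ London Math.\ Soc.\ (3) \textbf{7} (1957), 414--452.

\bibitem[BB]{BB} A.~Bia{\l}ynicki-Birula, \emph{Some theorems on actions of algebraic groups}, Ann.\ of Math.\ (2) \textbf{98} (1973), 480--497.

\bibitem[B]{Bri} E.~Brieskorn, \emph{Singular elements of semi-simple algebraic groups}, Actes du Congr\`es International des Math\'ematiciens (Nice, 1970), vol.~2, 279--284.

\bibitem[C]{Cam} J.~Campbell, \emph{A resolution of singularities for Drinfeld compactification by stable maps}, J.\ Algebraic Geom.\ \textbf{28} (2019), 153--167.

\bibitem[D1]{Dth} D.~Davis, \emph{Elliptic Springer theory and singularities}, PhD thesis, King's College London, 2019.

\bibitem[D2]{D19} D.~Davis, \emph{The elliptic Grothendieck-Springer resolution as a simultaneous log resolution of algebraic stacks}, arXiv:1908.04140.

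\bibitem[D3]{D20} D.~Davis, \emph{On subregular slices of the elliptic Grothendieck-Springer resolution}, arXiv:2004.13268.

\bibitem[FM]{FM} R.~Friedman and J.~W.~Morgan, \emph{Holomorphic principal bundles over elliptic curves II: the parabolic construction}, J.\ Differential Geom.\ \textbf{56} (2000), 301--379.

\bibitem[GS]{GS} I.~Grojnowski and N.~I.~Shepherd-Barron, \emph{Del Pezzo surfaces as Springer fibres for exceptional groups}, arXiv:1507.01872.

\bibitem[HS1]{HS01} S.~Helmke and P.~Slodowy, \emph{On unstable principal bundles over elliptic curves}, Publ.\ Res.\ Inst.\ Math.\ Sci.\ \textbf{37} (2001), 349--395.

\bibitem[HS2]{HS04} S.~Helmke and P.~Slodowy, \emph{Loop groups, elliptic singularities and principal bundles over elliptic curves}, Banach Center Publ.\ \textbf{62} (2004), 87--99.

\bibitem[J]{Jia} Q.~Jiang, \emph{On the Chow theory of projectivizations}, arXiv:1910.06730.

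\bibitem[RR]{RR} S.~Ramanan and A.~Ramanathan, \emph{Some remarks on the instability flag}, T\^ohoku Math.\ J.\ \textbf{36} (1984), 269--291.

\bibitem[Sc]{Sch} S.~Schieder, \emph{The Harder-Narasimhan stratification of the moduli stack of $G$-bundles via Drinfeld's compactifications}, Selecta Math.\ (N.S.) \textbf{21} (2015), 763--831.

\bibitem[Sl]{Slo} P.~Slodowy, \emph{Simple singularities and simple algebraic groups}, Lecture Notes in Math.\ \textbf{815}, Springer, 1980.

\bibitem[Su]{Sun} X.~Sun, \emph{Remarks on semistability of $G$-bundles in positive characteristic}, Compositio Math.\ \textbf{119} (1999), 41--52.

\end{thebibliography}

\end{document}
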